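# A probabilistic Baer–Suzuki theorem with polynomial bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $x,g$ be independent random elements of a finite or profinite group $G$. We prove that $\langle x,x^g\rangle$ is (pro)nilpotent with probability between $|G:F(G)|^{-1}$ and $|G:F(G)|^{-c}$, where $c>0$ is an absolute constant. The same holds for solvability and the solvable radical, and for $p$-groups and $O_p(G)$. This answers two questions of Garonzi, Lucchini and Otmen, and strengthens their positive-measure theorems and two theorems of Wilson. We also show that the elements whose nilpotentizer has positive measure need not form a subgroup.

## 1. Introduction

Let $\mathcal N$ and $\mathcal S$ be the classes of finite nilpotent and finite solvable groups. For a set $\pi$ of primes, let $\mathcal N_\pi$ and $\mathcal S_\pi$ consist of the $\pi$-groups in these classes. Throughout, $\mathcal X$ is one of the classes $\mathcal N_\pi$, $\mathcal S_\pi$. This includes $\mathcal N$, $\mathcal S$ and the class of $p$-groups.

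Let $G$ be a profinite group with normalized Haar measure $\mu$. Generation is understood topologically. Write $G_{\mathcal X}$ for the largest closed normal pro-$\mathcal X$ subgroup of $G$, and put $F(G)=G_{\mathcal N}$ and $R(G)=G_{\mathcal S}$. Define
$$\mathcal X_G(x)=\{g:\langle x,g\rangle\text{ is pro-}\mathcal X\},\qquad \Lambda_{\mathcal X}(x)=\{g:\langle x,x^g\rangle\text{ is pro-}\mathcal X\},$$
and $\mathcal X(G)=\{x:\mu(\mathcal X_G(x))>0\}$. Note that $\mathcal X_G(x)\subseteq\Lambda_{\mathcal X}(x)$.

### Previous results

Wilson [W1, W2] proved that the probability that two independent random elements of a finite group $G$ generate a solvable (respectively nilpotent) subgroup tends to $0$ as $|G:R(G)|$ (respectively $|G:F(G)|$) tends to infinity. Detomi, Lucchini, Morigi and Shumyatsky [DLMS] used this to describe the profinite groups with $\mathcal S(G)=G$ or $\mathcal N(G)=G$. For the more restrictive event that the two elements commute, Guralnick and Robinson [GR] proved the polynomial bound $|G:F(G)|^{-1/2}$.

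Garonzi, Lucchini and Otmen [GLO, Theorems 6 and 10] proved that $\mu(\mathcal X(G))>0$ forces $G$ to be virtually pro-$\mathcal X$ when $\mathcal X$ is $\mathcal S$ or the class of $p$-groups. They asked whether each of the following conditions forces $G$ to be virtually pronilpotent:

1. $\mu(\mathcal N(G))>0$;
2. $\mu(\Lambda_{\mathcal N}(x))>0$ for every $x\in G$;
3. the set of pairs $(x,g)$ with $\langle x,x^g\rangle$ pronilpotent has positive measure.

For (1), a positive answer already follows from Wilson's theorem and Fubini's theorem. That argument does not apply to (2) and (3), the two closing questions of [GLO], which ask for a probabilistic form of the Baer–Suzuki theorem. The analogue for a single element is false: $\mu(\Lambda_{\mathcal N}(x))$ can be positive for an element $x$ of infinite order modulo $F(G)$ (see [GLO, Theorem 12] and the discussion following it).

### New results

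For a normal subgroup $N$ of a finite group $G$, put
$$P_{\mathcal X}(G,N)=\max_{a,b\in G}\ \Pr_{x\in aN,\ g\in bN}\big(\langle x,x^g\rangle\in\mathcal X\big),$$
where $x$ and $g$ are independent and uniform.

**Theorem A.** *There is an absolute constant $c>0$ such that, for every finite group $G$, every $N\trianglelefteq G$ and every $\mathcal X$ as above,*
$$P_{\mathcal X}(G,N)\le |N:N_{\mathcal X}|^{-c}.$$
*If $N$ is solvable, then $P_{\mathcal N}(G,N)\le|N:F(N)|^{-1/16}$.*

**Theorem B.** *For every finite or profinite group $G$,*
$$|G:G_{\mathcal X}|^{-1}\ \le\ \mu\{(x,g)\in G^2:\langle x,x^g\rangle\text{ is pro-}\mathcal X\}\ \le\ |G:G_{\mathcal X}|^{-c},$$
*where both bounds are read as $0$ if the index is infinite. Consequently:*

*(i) If $\mu(\Lambda_{\mathcal X}(x))\ge\varepsilon>0$ for all $x$ in a set of measure $\delta>0$, then $|G:G_{\mathcal X}|\le(\varepsilon\delta)^{-1/c}$.*

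*(ii) $G$ is virtually pro-$\mathcal X$ if and only if $\{x:\mu(\Lambda_{\mathcal X}(x))>0\}$ has positive measure.*

Thus (2) and (3) have positive answers. Theorem B improves the theorems of Wilson and [GLO, Theorems 6 and 10] in two ways. The hypothesis concerns only the subgroup $\langle x,x^g\rangle$ of $\langle x,g\rangle$, and the bound on the index is polynomial. To my knowledge, the polynomial bound is new even for two independent elements.

The lower bound shows that Theorem B is optimal for every group, up to the value of $c$. We do not optimize $c$, but it must be less than $1/2$: for $G=\mathrm{Sym}(4)$ and $\mathcal X=\mathcal N$, the probability is $5/12>6^{-1/2}$.

The treatment of solvability in [GLO] uses the fact that $\mathcal S(G)$ is a subgroup. We also settle their Question 3 for the class $\mathcal N$.

**Proposition C.** *There is a solvable profinite group $G$ for which $\mathcal N(G)$ is not a subgroup.*

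## 2. Preliminaries

Groups are finite unless stated otherwise. We write $x=x_px_{p'}$ for the decomposition of $x$ into its $p$-part and $p'$-part. Constants in $O(\cdot)$ are absolute.

We use the classification of finite simple groups, their 2-generation, and the standard description of their automorphisms [C]. We also quote the following results.

**(Q1)** (Wolf; Pálfy and Wolf; see [MW, §3].) If a nilpotent group $Q$ acts faithfully and irreducibly on a finite vector space $V$, then $2|Q|\le|V|^{\log32/\log9}\le|V|^{8/5}$. Every solvable group $X$ satisfies $|X:F(X)|\le|F(X)|^{9/4}$.

**(Q2)** Solvable subgroups of $\mathrm{Sym}(n)$ have order at most $24^{(n-1)/3}<3^n$ [D]. The maximal solvable subgroups lie in at most $2^{O(n)}$ conjugacy classes [P].

**(Q3)** [M] A finitely generated prosolvable group has at most $m^C$ maximal open subgroups of index $m$, where $C$ depends only on the group.

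**(Q4)** [LP] A simple group of Lie type of untwisted rank $l$ over $\mathbb F_q$ has at most $(6q)^l$ conjugacy classes.

**(Q5)** [LS, Theorem 1.7] Given a nontrivial word $w$ in two letters and an integer $r$, there is $\varepsilon>0$ with the following property. If $S$ is a sufficiently large simple group of Lie type of rank at most $r$, and $\alpha,\beta\in\operatorname{Aut}S$, then $w=1$ has at most $|S|^{2-\varepsilon}$ solutions in $\alpha S\times\beta S$.

**(Q6)** [BGH, Theorem 3] Let $A\not\cong\mathrm{Sym}(6)$ be almost simple with socle $S$ and with $A/S$ cyclic. Then $A$ has a conjugacy class such that every nontrivial element of $A$ generates $A$ together with some member of that class.

If $M\le N$ are normal in $G$, then conditioning on the cosets $xM$ and $gM$ gives
$$P_{\mathcal X}(G,N)\le P_{\mathcal X}(G/M,N/M)\,P_{\mathcal X}(G,M).\tag{2.1}$$

## 3. Solvable normal subgroups

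The first lemma develops coprime counting arguments of [W2] and [GLO]. It is essential here that $x$, as well as $g$, varies over a coset.

**Lemma 1.** *Let $V$ be an abelian normal $p$-subgroup of $G$, and let $x\in aV$ and $g\in bV$ be random. Then $\langle x,x^g\rangle$ is nilpotent with probability at most $|C_V(a_{p'})|/|V|$. It is a $p'$-group with probability at most $|V|^{-1/2}$.*

*Proof.* Conjugacy of complements gives the following fact:

$(*)$ If two tuples are congruent modulo $V$ and each generates a $p'$-group, then they are simultaneously conjugate under $V$.

Put $s=a_{p'}$, $C=C_V(s)$ and $D=C_V(s^b)$, so that $|C|=|D|$. By $(*)$, $x_{p'}$ is $V$-conjugate to $s$. Simultaneous conjugation by $V$ preserves $aV\times bV$ and both events, so we may condition on $x_{p'}=s$.

Then $x=au$ with $u$ uniform in $C$, and $x_p=a_pu$. Independently of $u$, the element $t=s^g$ is uniform in the $V$-class of $s^b$. This class has size $|V:D|$, and $C_V(t)=D$.

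Both events require $\langle s,t\rangle$ to be a $p'$-group. By $(*)$, any two values of $t$ with this property are $C$-conjugate. So this requirement holds with probability at most
$$\frac{|C:C\cap D|}{|V:D|}=\frac{|C|^2}{|V|\,|C\cap D|}.$$

Nilpotency also requires $[a_pu,t]=1$. For fixed $t$, this holds for at most $|C\cap D|$ of the $|C|$ values of $u$. This gives the first bound.

The second event requires $a_pu=1$. Its probability is therefore at most $\min(1/|C|,\,|C|/|V|)\le|V|^{-1/2}$. ∎

Let $M\trianglelefteq G$ be solvable and let $x\in G$. Take a series of $M$ whose terms are normal in $M\langle x\rangle$ and whose factors are abelian of prime power order. Put
$$f_M(x)=\prod_V\frac{|C_V(x_{p'})|}{|V|},$$
where $V$ runs over the factors and $p$ is the prime dividing $|V|$. Define $\theta(M)=\mathbb E_{x\in M}f_M(x)$.

**Lemma 2.** *The number $f_M(x)$ does not depend on the series, and $\mathbb E_{x\in aM}f_M(x)\le\theta(M)$ for every $a\in G$. If $N$ is solvable and $M\trianglelefteq N$, then $\theta(N)\le\theta(N/M)\,\theta(M)$.*

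*Proof.* Let $s$ be a $p'$-element of a solvable group $L$. We claim that the proportion of Hall $p'$-subgroups containing $s$ is $\prod|C_V(s)|/|V|$. Here $V$ runs over the $p$-factors of any normal series of $L$ with abelian factors of prime power order.

To see this, induct on the length of the series, and let $V$ be its lowest nontrivial term. If $V$ is a $p'$-group, it lies in every Hall $p'$-subgroup, and we pass to $L/V$. Suppose $V$ is a $p$-group, and fix a Hall $p'$-subgroup of $L/V$ containing $sV$. The Hall $p'$-subgroups of $L$ mapping onto it form one $V$-class, and one of them, $H$, contains $s$. For $v\in V$ we have $s\in H^v$ exactly when $v\in C_V(s)$. The claim follows.

Now take $L=M\langle a\rangle$. For each prime $p$ dividing $|L|$, choose independently a uniform Hall $p'$-subgroup $H_p$. Let
$$T=\{x\in L: x_{p'}\in H_p\text{ for all }p\}.$$
The factors above $M$ are central, so $f_M(x)=\Pr(x\in T)$ for $x\in L$. This proves independence of the series.

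The group $P_p=\bigcap_{r\ne p}H_r$ is a $p$-group, and $x\in T$ exactly when $x_p\in P_p$ for all $p$. Hence $|T\cap aM|$ is the number of pairwise commuting tuples in $\prod_p(P_p\cap a_pM)$. Each set $P_p\cap a_pM$ is empty or a coset of $P_p\cap M$.

Replace these sets by the subgroups $P_p\cap M$, one at a time. This never decreases the count. Indeed, with the other entries fixed, the admissible $p$-entries form either the empty set or a coset of the centralizer of those entries in $P_p\cap M$. Thus $|T\cap aM|\le|T\cap M|$. Taking expectations gives $\mathbb E_{x\in aM}f_M(x)\le\theta(M)$.

For the last assertion, use $f_N(x)=f_{N/M}(xM)f_M(x)$ and average first over each coset of $M$. ∎

**Lemma 3.** *Let a nilpotent group $Q$ act faithfully on a finite direct sum $V$ of irreducible modules over finite prime fields, possibly of different characteristics. Then*
$$\omega(Q,V):=\mathbb E_{h\in Q}\frac{|C_V(h)|}{|V|}\le|Q|^{-1/4}.$$

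*Proof.* Note that $\omega(Q,V)=\mathbb E_{v\in V}|v^Q|^{-1}$. We induct on $|Q||V|$ and may assume $Q\ne1$. By Clifford's theorem, normal subgroups of $Q$ act completely reducibly.

Suppose $V=V_1\oplus V_2$ with both submodules nonzero. Put $K=C_Q(V_1)$, which is faithful on $V_2$. Since $|(v_1,v_2)^Q|\ge|v_1^Q|\,|v_2^K|$, we have $\omega(Q,V)\le\omega(Q/K,V_1)\,\omega(K,V_2)$, and induction applies. So assume $V$ is irreducible.

Suppose all abelian normal subgroups of $Q$ are cyclic. Then each Sylow subgroup is cyclic, or is a dihedral, semidihedral or generalized quaternion 2-group. So $Q$ has a cyclic normal subgroup $A\ne1$ of index at most $2$. Each $1\ne h\in A$ generates a normal subgroup of $Q$, so $C_V(h)=0$. Hence $|V|\ge|A|+1$, and
$$\omega(Q,V)\le\omega(A,V)\le\frac2{|A|+1}\le|A|^{-1/2}\le|Q|^{-1/4}.$$

Otherwise, by Clifford's theorem, $V$ is induced from a proper subgroup, and hence from a normal subgroup $Q_0$ of prime index $r$. An element $h\notin Q_0$ permutes the $r$ summands cyclically, so $|C_V(h)|\le|V|^{1/r}$. Thus
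$$\omega(Q,V)\le\tfrac1r\,\omega(Q_0,V)+\tfrac{r-1}r\,|V|^{-1+1/r}.$$
By induction, (Q1) and $|V|\ge2^r$,
$$|Q|^{1/4}\omega(Q,V)\le r^{-3/4}+\tfrac{r-1}{r}\,2^{-1/4}|V|^{1/r-3/5}\le r^{-3/4}+\tfrac{r-1}r\,2^{3/4-3r/5}.$$
The last expression is less than $0.60+0.37$ if $r=2$, and less than $0.44+0.49$ if $r\ge3$. ∎

**Proposition 4.** *If $N\trianglelefteq G$ is solvable, then $P_{\mathcal N}(G,N)\le|N:F(N)|^{-1/16}$.*

*Proof.* First let $X$ be a group for which $Q=X/F(X)$ is nilpotent. The direct sum $V$ of the factors of a chief series of $X$ is a faithful $Q$-module. The Sylow $p$-subgroup of $Q$ is normal, so it acts trivially on the $p$-factors. Hence $f_X(x)=|C_V(x)|/|V|$, and Lemma 3 gives $\theta(X)\le|X:F(X)|^{-1/4}$.

Let $1=F_0\le F_1\le\cdots$ be the upper Fitting series of $N$. As in [GR], group its layers in pairs in the two possible ways. Lemma 2 gives
$$\theta(N)^2\le\prod_{i\ge0}\theta(F_{i+2}/F_i)\le\prod_{i\ge0}|F_{i+2}:F_{i+1}|^{-1/4}=|N:F(N)|^{-1/4}.$$

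Now let $x\in aN$ and $g\in bN$ be random, and let $E$ be the event that $\langle x,x^g\rangle$ is nilpotent. We claim that
$$\mathbb E\,[\,\mathbf 1_E/f_N(x)\,]\le1.$$
This is clear if $N=1$. Otherwise let $V\le N$ be a minimal normal subgroup of $G$, and let $\bar E$ be the corresponding event in $G/V$. Both factors in $f_N(x)=f_{N/V}(xV)f_V(x)$ depend only on $xV$. By Lemma 1,
$$\Pr(E\mid xV,gV)\le\mathbf 1_{\bar E}\,f_V(x),$$
so the claim follows by induction on $|N|$.

Finally, Cauchy–Schwarz and Lemma 2 give
$$\Pr(E)^2\le\mathbb E[\mathbf 1_E/f_N(x)]\;\mathbb E[f_N(x)]\le\theta(N)\le|N:F(N)|^{-1/8}.\qquad∎$$

## 4. Reduction to simple groups

For a nonabelian simple group $S$, put $\eta(S)=P_{\mathcal S}(\operatorname{Aut}S,S)$. The next proof extracts many independent events from a wreath product, as is done for word maps in [LS].

**Proposition 5.** *If $N\trianglelefteq G$, then $P_{\mathcal S}(G,N)\le\prod_S\eta(S)^{1/6}$, where $S$ runs over the nonabelian composition factors of $N$, with multiplicity.*

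*Proof.* By (2.1) we may assume $N=S^n$. After factoring out $C_G(N)$, we have $G\le\operatorname{Aut}S\wr\mathrm{Sym}(n)$. Write the random elements $x\in aN$ and $g\in bN$ as
$$x=(x_1,\dots,x_n)\sigma,\qquad g=(g_1,\dots,g_n)\tau,$$
with the convention $(xg)_i=x_ig_{i\sigma}$. The permutations $\sigma,\tau$ are fixed.

Call a random element of $\operatorname{Aut}S$ *coset-uniform* if it is uniform on a fixed coset of $S$. The $2n$ elements $x_i,g_i$ are independent and coset-uniform. Put $H=\langle x,x^g\rangle$.

*Step 1: a labelled graph.* Take vertices $i,i'$ for $1\le i\le n$. For each $i$, draw edges $i\to i\sigma$ and $i'\to(i\sigma)'$, both labelled $x_i$. Also draw a *cross edge* $i'\to i\tau$ labelled $g_i$. The label of a walk is the product of its edge labels, inverted on edges traversed backwards.

A closed walk at an unprimed vertex $i$ consists of steps representing $x^{\pm1}$ and of excursions through primed vertices representing elements $g^{-1}x^kg$. Its label is therefore $h_i$ for some $h\in H$ fixing $i$. The map $h\mapsto h_i$ is a homomorphism on the stabilizer of $i$, and every component contains an unprimed vertex. Hence:

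$(\dagger)$ If $H$ is solvable, the labels of the closed walks at any given vertex form a solvable group.

*Step 2: contracting cycles.* Choose a base point in each cycle $C$ of $\sigma$. Condition on all the $x_i$ except those on edges entering base points. Let $t_i=t_{i'}$ be the label of the forward path to $i$ from the base point of its cycle. These elements are now fixed.

Replace the label $\ell$ of every edge $v\to w$ by $t_v\ell t_w^{-1}$. This preserves $(\dagger)$. All edges of $C$ and of its primed copy $C'$ now have label $1$, except for one edge in each. These two edges have the same label $z_C$.

Contract the other edges of the cycles. The resulting graph has vertices $C$ and $C'$, each with a loop labelled $z_C$, and it has $n$ cross edges. The $z_C$ and the labels of the cross edges are independent and coset-uniform.

*Step 3: independent blocks.* Choose a rooted spanning tree in each component. For each root $o$, choose a new independent uniform element $u_o\in S$. For a vertex $v$ in the component of $o$, let $u_v$ be $u_o$ times the label of the tree path from $o$ to $v$. Working outwards from the roots, we see that the $u_v$ are independent and coset-uniform. They are also independent of the labels of the non-tree edges.

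To each non-tree edge $v\to w$ with label $\ell$, including each loop, associate the *generator* $u_v\ell u_w^{-1}$. A component with $m\ge1$ cross edges has $m+1$ generators. If $H$ is solvable, they generate a solvable group by $(\dagger)$.

Every generator is coset-uniform, and the generators fall into mutually independent blocks of two kinds:

- a single generator for each non-tree cross edge;
- the pair $u_Cz_Cu_C^{-1},\ u_{C'}z_Cu_{C'}^{-1}$ for each cycle $C$.

A block of the second kind has the form $(z,z^y)$, where $z=u_Cz_Cu_C^{-1}$ and $y=u_Cu_{C'}^{-1}$ are independent and coset-uniform.

It follows that any two generators from distinct edges generate a solvable group with probability at most $\eta(S)$. If they form a block, this is the definition of $\eta(S)$. Otherwise they are independent coset-uniform elements $z,y$, and we use $\langle z,z^y\rangle\le\langle z,y\rangle$.

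*Step 4: conclusion.* In a component with $m$ cross edges, form $\lfloor(m+1)/2\rfloor\ge m/2$ disjoint couples of generators. This gives at least $n/2$ couples in all. Each couple shares a block with at most two other couples. So we can select at least $n/6$ couples, no two of which meet a common block.

The selected couples are independent. If $H$ is solvable, each of them generates a solvable group. This has probability at most $\eta(S)^{n/6}$. ∎

## 5. Simple groups

**Proposition 6.** *There is an absolute constant $c_0>0$ such that $\eta(S)\le|S|^{-c_0}$ for every nonabelian simple group $S$.*

We first show that $\eta(S)<1$ always. This allows us to ignore finitely many groups.

**Lemma 7.** *Every nonabelian simple group $S$ satisfies $\eta(S)<1$.*

*Proof.* We induct on $|S|$. Given $\alpha,\beta\in\operatorname{Aut}S$, we need $z\in\alpha S$ and $y\in\beta S$ with $\langle z,z^y\rangle$ nonsolvable.

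*Case 1: $\operatorname{Out}S$ is abelian.* Then $\beta$ normalizes $A=S\langle\alpha\rangle$.

Suppose $A\not\cong\mathrm{Sym}(6)$, and let $z^A$ be the class given by (Q6). Applying (Q6) to a nontrivial element of $S$ gives $A=S\langle z\rangle$, so $z^A=z^S$. Replacing $z$ by another generator of $\langle z\rangle$, we may assume $z\in\alpha S$. By (Q6) there is $s\in S$ with $\langle z^s,z^\beta\rangle=A$. Take $y=\beta s^{-1}$.

If $A=\mathrm{Sym}(6)$, the 4-cycles are the only elements of order $4$ in $A\setminus S$. They therefore form a $\beta$-invariant $S$-class. It remains to note that $\langle(1\,2\,3\,4),(2\,3\,4\,5)\rangle=\mathrm{Sym}(5)$.

*Case 2: $\operatorname{Out}S$ is nonabelian.* Then $S$ has type $A_l$ or ${}^2A_l$ with $l\ge2$, type $D_l$ or ${}^2D_l$ with $l\ge4$, or type $E_6$ or ${}^2E_6$. In each case there is a proper nonsolvable subgroup $L$ whose $S$-class is invariant under $\operatorname{Aut}S$.

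- If $S=\mathrm{PSL}_3(q)$ or $\mathrm{PSU}_3(q)$, then $q\ge4$, since otherwise $|\operatorname{Out}S|=2$. Let $L$ be the image of the upper left block $\mathrm{SL}_2(q)$ or $\mathrm{SU}_2(q)$, using an orthonormal basis in the unitary case. Diagonal matrices, field automorphisms and the inverse transpose map normalize $L$.

- If $S$ is untwisted of rank at least $3$, let $L$ be the subgroup of type $A_2(q)$ attached to an edge of the Dynkin diagram. Diagonal and field automorphisms normalize $L$, and graph automorphisms permute the subgroups attached to edges. These subgroups are all conjugate in $S$, because the $A_2$ subsystems of two adjacent edges are conjugate under the Weyl group of the $A_3$ they span.

- In the remaining twisted cases the twisted rank is at least $2$. Let $L$ be a standard parabolic subgroup with Levi factor of type $A_1(q^2)$. It is normalized by the diagonal and field automorphisms, which generate $\operatorname{Aut}S$ modulo $S$.

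Thus $\operatorname{Aut}S=SB$, where $B=N_{\operatorname{Aut}S}(L)$, and we may assume $\alpha,\beta\in B$. By induction and Proposition 5, $P_{\mathcal S}(B,L)<1$. So suitable $z\in\alpha L$ and $y\in\beta L$ exist. ∎

Let $\rho(S)$ be the probability that two independent uniform elements of $S$ generate a solvable subgroup. Let $k(S)$ be the number of conjugacy classes of $S$. The next lemma removes both the conjugacy constraint and the outer automorphisms.

**Lemma 8.** *If $\operatorname{Out}S$ has a subnormal series with at most four factors, all cyclic, then $\eta(S)\le k(S)\,\rho(S)^{1/32}$.*

*Proof.* Write $k=k(S)$ and $S=A_0\trianglelefteq\dots\trianglelefteq A_4=\operatorname{Aut}S$, with cyclic factors. Let $\rho_j$ be the maximum, over $\alpha,\beta\in A_j$, of the proportion of pairs in $\alpha S\times\beta S$ that generate a solvable group. Thus $\rho_0=\rho(S)$.

For $s\in S$, the elements of a coset $\alpha S$ commuting with $s$ form either the empty set or a coset of $C_S(s)$. By orbit counting, $\alpha S$ contains at most $k$ classes under conjugation by $S$.

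Let $z\in\alpha S$ and $y\in\beta S$ be random. The pair $(z,z^y)$ lies in $\alpha S\times\alpha^\beta S$. For each $z$ it has $|z^S|$ possible values, each of probability $1/(|S||z^S|)$. The sum of the squares of all these probabilities is
$$\sum_{z\in\alpha S}\frac1{|S|^2|z^S|}\le\frac k{|S|^2}.$$
By Cauchy–Schwarz,
$$\Pr(\langle z,z^y\rangle\text{ is solvable})\le(k\rho_j)^{1/2}\quad\text{whenever }\alpha,\alpha^\beta\in A_j.\tag{5.1}$$

We now bound $\rho_{j+1}$. Let $\alpha,\beta\in A_{j+1}$. The moves $(z,y)\mapsto(y,z)$ and $(z,y)\mapsto(zy^{-1},y)$ preserve the generated subgroup, and they map products of cosets bijectively to products of cosets. By the Euclidean algorithm in the cyclic group $A_{j+1}/A_j$, we may therefore assume $\alpha\in A_j$. Then also $\alpha^\beta\in A_j$.

Since $\langle z,z^y\rangle\le\langle z,y\rangle$, (5.1) gives $\rho_{j+1}\le(k\rho_j)^{1/2}$. Hence $\rho_4\le k\rho_0^{1/16}$. One more application of (5.1) finishes the proof. ∎

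Let $\Gamma$ be the free group on $X,Y$.

**Lemma 9.** *Up to isomorphism, there are at most $q^{O(n)}$ irreducible $\mathbb F_q\Gamma$-modules of dimension at most $n$ on which $\Gamma$ acts as a solvable group.*

*Proof.* Let $p$ be the characteristic, and let $\Phi$ be the free prosolvable group on $X,Y,Z$. Given a finite irreducible $\mathbb F_p\Gamma$-module $W_0$ with solvable image, let $Z$ act on $W_0$ as a nonzero translation. This defines a primitive action of $\Phi$.

The stabilizer of $0$ is a maximal open subgroup of index $|W_0|$. It determines the module, which is the socle of the permutation group with $X,Y$ acting by conjugation. By (Q3), there are at most $q^{O(n)}$ such modules with $|W_0|\le q^n$.

A module $W$ as in the statement is a quotient of $\mathbb F_q\otimes_{\mathbb F_p}W_0$, where $W_0$ is any irreducible $\mathbb F_p\Gamma$-submodule of $W$. This tensor product has at most $\dim_{\mathbb F_p}W_0\le q^n$ composition factors. ∎

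**Lemma 10.** *There is an absolute constant $\gamma>0$ such that $\rho(S)\le q^{-\gamma n^2+O(n)}$ for every simple classical group $S$ with natural module $V=\mathbb F_q^n$.*

Here $q$ is a square in the unitary case. Odd-dimensional orthogonal groups in characteristic $2$ are regarded as symplectic groups.

*Proof.* We may assume $n$ is large. We work in the quasisimple group $K=\mathrm{SL}(V)$, $\mathrm{SU}(V)$, $\mathrm{Sp}(V)$ or $\Omega(V)$, which gives the same probability. We have $|K|\ge q^{n^2/2-O(n)}$. Also $K$ has index at most $q^2$ in the full isometry group, which is $\mathrm{GL}(V)$ in the linear case.

*Step 1. If $j\le n/4$, a random element of $K$ sends a given linearly independent $j$-tuple to any given tuple with probability at most $q^{-jn+j^2+O(n)}$.*

It suffices to bound below the size of the orbit under the isometry group. By Witt's theorem, this orbit consists of all independent tuples $(w_1,\dots,w_j)$ with the prescribed inner products and norms. Here "norm" means the value of the quadratic or Hermitian form. We show that there are at least $q^{n-i-2}$ choices for $w_i$ once the earlier vectors are chosen. This is clear in the linear case.

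In the other cases, the inner product conditions define a coset of $U=\langle w_1,\dots,w_{i-1}\rangle^\perp$. The space $U$ has dimension $n-i+1$ and its radical has dimension less than $i$, so $U$ contains a hyperbolic plane $\Pi$. Every coset of $\Pi$ meets $\Pi^\perp$, and so contains a vector of any prescribed norm. This leaves at least $q^{n-i-1}-q^{i-1}\ge q^{n-i-2}$ choices outside the span of the earlier vectors. Multiplying over $i$ proves Step 1.

Put $\varepsilon=1/1000$. For $x\in K$, let $d(x)$ be the least number of generators of $V$ as an $\mathbb F_q[x]$-module.

*Step 2. We have $\Pr(d(x)>\varepsilon n)\le q^{-\varepsilon^2n^2/4+O(n)}$.*

If $d(x)>\varepsilon n$, there is a monic irreducible polynomial $\phi$, of degree $e<1/\varepsilon$, such that $\ker\phi(x)$ has dimension $d>\varepsilon n$ over $\mathbb F_q[t]/(\phi)$. There are $q^{O(1)}$ possibilities for $\phi$, so fix one.

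Put $m=\lfloor\varepsilon n/(2e)\rfloor$ and $j=em=\varepsilon n/2+O(1)$. Consider the independent $j$-tuples on which $x$ acts by the block diagonal matrix made of $m$ companion matrices of $\phi$. By Step 1, the expected number of such tuples is at most $q^{j^2+O(n)}$. For $x$ as above, their number is at least
$$\prod_{i=0}^{m-1}(q^{ed}-q^{ei})\ge q^{j(\varepsilon n-1)}.$$
Markov's inequality proves Step 2.

*Step 3. If $d(x)\le\varepsilon n$, few $y\in K$ make $\langle x,y\rangle$ solvable.*

Fix such an $x$. Since $\mathbb F_q[t]$ is a principal ideal domain, every section of the $\mathbb F_q[x]$-module $V$ is generated by at most $\varepsilon n$ elements. So $x$ has at most $q^{\varepsilon n^2}$ invariant subspaces, and each section has at most $q^{\varepsilon n^2}$ module automorphisms.

Let $U$ be an $x$-invariant subspace with $n/10\le\dim U\le9n/10$. Apply Step 1 to $j=\lfloor n/20\rfloor$ independent vectors of $U$. A random $y\in K$ preserves $U$ with probability at most
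$$q^{9jn/10-jn+j^2+O(n)}=q^{-n^2/400+O(n)}.$$
So $y$ preserves some such $U$ with probability at most $q^{(\varepsilon-1/400)n^2+O(n)}$.

Now suppose that $y$ preserves no such $U$ and that $\langle x,y\rangle$ is solvable. Then a composition series of $V$ for $\langle x,y\rangle$ has a factor $W=U_2/U_1$ of dimension greater than $4n/5$. We count these $y$ as follows.

- There are at most $q^{2\varepsilon n^2}$ choices for $(U_1,U_2)$.
- By Lemma 9, there are at most $q^{O(n)}$ choices for the isomorphism type of the $\Gamma$-module $W$, where $X,Y$ act as $x,y$.
- Given that type, the possible maps $y|_W$ are conjugate under the centralizer of $x|_W$. So there are at most $q^{\varepsilon n^2}$ of them.
- Given $y|_W$, there are at most $q^{n^2-(\dim W)^2}\le q^{9n^2/25}$ choices for $y$.

The proportion of such $y$ in $K$ is therefore at most $q^{(3\varepsilon+9/25-1/2)n^2+O(n)}$.

Both $\varepsilon-1/400$ and $3\varepsilon+9/25-1/2$ are negative. Together with Step 2, this proves the lemma. ∎

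*Proof of Proposition 6.* Lemma 8 applies to alternating groups and to classical groups of dimension greater than $8$.

Let $S=\mathrm{Alt}(n)$. The conjugates of a subgroup $M\le\mathrm{Sym}(n)$ contain at most $n!\,|M|$ pairs in total. So (Q2) gives $\rho(S)\le2^{O(n)}/n!$. Since $k(S)\le2^n$, Lemma 8 gives $\eta(S)\le|S|^{-1/64}$ for large $n$.

Let $S$ be classical with natural module $\mathbb F_q^n$. Lemmas 8 and 10 and (Q4) give $\eta(S)\le q^{-\gamma n^2/32+O(n)}$. As $|S|\le q^{n^2}$, this is at most $|S|^{-\gamma/64}$ once $n$ exceeds an absolute constant.

Apart from finitely many groups, there remain the groups of Lie type of bounded rank. They have faithful linear representations of bounded degree, and their outer automorphism groups have bounded derived length. By Zassenhaus's bound on the derived length of solvable linear groups, all solvable subgroups of $\operatorname{Aut}S$ have derived length at most an absolute constant $d$.

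Choose $1\ne v\in\Gamma^{(d)}$. The word $w=v(X,X^Y)$ is nontrivial, because $X$ and $X^Y$ freely generate a free group. If $\langle z,z^y\rangle\le\operatorname{Aut}S$ is solvable, then $w(z,y)=1$. By (Q5), there is a fixed $\varepsilon'>0$ such that $\eta(S)\le|S|^{-\varepsilon'}$ for all but finitely many of these groups.

By Lemma 7, we can decrease the exponent to cover the finitely many groups omitted. ∎

## 6. Proofs of the main results

Let $\mathrm{ab}(X)$ and $\mathrm{na}(X)$ be the products of the orders of the abelian and the nonabelian composition factors of $X$, respectively. The following estimate is of a standard type; compare [GMP].

**Lemma 11.** *Every finite group $N$ satisfies $|N:R(N)|\le\mathrm{na}(N)^3$.*

*Proof.* First, every finite group $X$ has a solvable subgroup of order at least $\mathrm{ab}(X)$. To see this, induct on $|X|$ and take a minimal normal subgroup $M$. If $M$ is abelian, lift a suitable subgroup of $X/M$. Otherwise let $P$ be a nontrivial Sylow subgroup of $M$. By the Frattini argument, $X/M$ is a quotient of the proper subgroup $N_X(P)$. So $\mathrm{ab}(X)\le\mathrm{ab}(N_X(P))$, and induction applies.

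We may assume $R(N)=1$. Write the socle of $N$ as $S_1\times\dots\times S_m$ with the $S_i$ simple, and let $s$ be its order. Let $K$ be the kernel of the action of $N$ on the factors.

By 2-generation, $|K|\le\prod|\operatorname{Aut}S_i|\le s^2$. By the first paragraph and (Q2), $\mathrm{ab}(N/K)\le3^m\le s$. Hence $|N|\le s^3\,\mathrm{na}(N/K)\le\mathrm{na}(N)^3$. ∎

**Proof of Theorem A.** The last assertion is Proposition 4. Put $R=R(N)$, $F=F(N)=F(R)$ and $c_1=\min(c_0/18,\,1/16)$.

Propositions 5 and 6 and Lemma 11 give
$$P_{\mathcal S}(G/R,N/R)\le|N:R|^{-c_1}.\tag{6.1}$$
With (2.1) and Proposition 4, this yields
$$P_{\mathcal N}(G,N)\le|N:R|^{-c_1}|R:F|^{-1/16}\le|N:F|^{-c_1}.\tag{6.2}$$
For any solvable $M\trianglelefteq G$, the second part of Lemma 1 and (2.1) give
$$P_{\mathcal S_\pi}(G,M)\le|M|_{\pi'}^{-1/2}.\tag{6.3}$$

The Fitting subgroup of $R/O_\pi(R)$ is a $\pi'$-group, so $|R:O_\pi(R)|\le|R|_{\pi'}^4$ by (Q1). From (2.1), (6.1) and (6.3),
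$$P_{\mathcal S_\pi}(G,N)\le|N:R|^{-c_1}|R:O_\pi(R)|^{-1/8}\le|N:N_{\mathcal S_\pi}|^{-c_1}.$$

Finally, $P_{\mathcal N_\pi}(G,N)$ is at most both $P_{\mathcal N}(G,N)$ and $P_{\mathcal S_\pi}(G,F)$. By (6.2) and (6.3),
$$P_{\mathcal N_\pi}(G,N)^2\le|N:F|^{-c_1}|F|_{\pi'}^{-1/2}\le|N:N_{\mathcal N_\pi}|^{-c_1}.$$
So $c=c_1/2$ works. ∎

**Proof of Theorem B.** Let $E\subseteq G^2$ be the set of pairs in the statement. It is closed, being the intersection of the preimages of the corresponding sets for the finite quotients of $G$. It contains $G_{\mathcal X}\times G$, which gives the lower bound.

For an open normal subgroup $U$, define $K_U$ by $K_U/U=(G/U)_{\mathcal X}$. Theorem A applied to $G/U$ gives $\mu(E)\le|G:K_U|^{-c}$. If $U'\le U$ then $K_{U'}\le K_U$, and $\bigcap_UK_U=G_{\mathcal X}$. Hence $|G:G_{\mathcal X}|=\sup_U|G:K_U|$, and the upper bound follows.

Statements (i) and (ii) follow from the two bounds and the identity $\mu(E)=\int_G\mu(\Lambda_{\mathcal X}(x))\,d\mu(x)$. ∎

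**Proof of Proposition C.** Let $D$ be the group of maps $t\mapsto\pm t+u$ of the 3-adic integers, with $u\in\mathbb Z_3$. It acts on the permutation module $M=\varprojlim\mathbb F_2[\mathbb Z/3^k]$. Let $e\in M$ be the element corresponding to the point $0$. Let $H\le D^3$ consist of the triples whose signs have product $+1$, and put $G=M^3\rtimes H$.

For $v\in M^3$ and $g\in G$, the group $\langle v,g_2\rangle$ is pro-2. So $\langle v,g\rangle$ is pronilpotent exactly when the 3-part of $g$ centralizes $v$.

An element of $D$ of sign $-1$ has trivial 3-part. An element of sign $+1$ is its own 3-part, and fixes $e$ only if it is trivial. Hence the nilpotentizers of $(e,0,0)$, $(0,e,0)$ and $(0,0,e)$ each have measure $1/2$.

Every element of $H$ has a coordinate of sign $+1$. So if $g$ lies in the nilpotentizer of $(e,e,e)$, then its image in $H$ has a trivial coordinate. This event has measure $0$. Thus $(e,e,e)\notin\mathcal N(G)$, although it is a product of three elements of $\mathcal N(G)$. ∎
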